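\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=25truemm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\TT}{\mathscr{T}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pav}{p^A_{\mathrm{av}}}
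\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\Lo}{\otimes^{\mathrm{L}}}
\newcommand{\op}{\mathrm{o}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\Mod}{\mathsf{Mod}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\CM}{\mathsf{CM}}
\DeclareMathOperator{\uCM}{\underline{\mathsf{CM}}}
\DeclareMathOperator{\qgr}{\mathsf{qgr}}
\DeclareMathOperator{\coh}{\mathsf{coh}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\thick}{\mathsf{thick}}

\begin{document}

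\title[CM representations of AS-Gorenstein algebras of dimension two]
{Cohen-Macaulay representations of\\ Artin-Schelter Gorenstein algebras of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyama, Kimura and Ueyama determined when the stable category $\uCM_0^{\ZZ}A$ of an $\NN$-graded Artin-Schelter Gorenstein algebra $A$ of dimension one has a silting or a tilting object. We treat dimension two, without assuming that $A$ is connected or finite over its center. If the average Gorenstein parameter is positive, we prove that a silting object exists if and only if $A_0$ has finite global dimension. If it is non-positive and $\qgr A$ has enough rigid vector bundles, the same condition is equivalent to the existence of a tilting object. For isolated singularities over an algebraically closed field we obtain a complete answer: silting and tilting objects exist precisely when $A_0$ has finite global dimension and an explicit invariant, the genus of $A$, is zero. This determines all $A$ of dimension two for which $\uCM^{\ZZ}A$ is the derived category of an algebra of finite global dimension. We show by counterexamples that these equivalences fail for non-isolated singularities. In particular, there is an algebra of Gorenstein parameter zero with a silting object and no tilting object. We give applications to tiled orders and to noncommutative intersections of two quadrics.
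\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The graded maximal Cohen-Macaulay (CM) modules over a graded Gorenstein ring form a Frobenius category, whose stable category is the graded singularity category \cite{Bu,Or}. A basic problem is to describe it by a finite dimensional algebra. Recall that an object $T$ of a triangulated category $\TT$ is \emph{silting} if $\TT=\thick T$ and $\Hom_{\TT}(T,T[\ell])=0$ for all $\ell>0$, and \emph{tilting} if the vanishing also holds for all $\ell<0$. For the stable categories considered here, a tilting object $T$ gives an equivalence $\TT\simeq\per\End_{\TT}(T)$ \cite{Ke}.

Let $A$ be a ring-indecomposable basic $\NN$-graded Artin-Schelter Gorenstein (AS-Gorenstein) algebra of dimension $d$ over a field $k$. It has a Gorenstein parameter $p_i$ for each primitive idempotent $e_i$, and we write $\pav$ for the average of the $p_i$. Let $\uCM_0^{\ZZ}A$ be the thick subcategory of the graded singularity category generated by the modules of finite length. For $d=0$, it has a tilting object whenever $\gldim A_0<\infty$ \cite{Ya}. For $d=1$, Iyama, Kimura and Ueyama \cite[Theorem 1.1]{IKU} proved the following, extending the commutative case \cite{BIY}.
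\begin{itemize}
\item A silting object exists if and only if $\gldim A_0<\infty$.
\item In this case, a tilting object exists if and only if $\pav\le0$ or $A$ is AS-regular.
\end{itemize}
For $d=2$, tilting objects have been constructed for families of commutative rings attached to weighted projective lines \cite{KST,LP}, and for noncommutative quotient singularities \cite{MU}; see \cite{Th} for silting objects in a related setting. On the other hand, the cohomology of the projective scheme obstructs tilting objects. This was shown for standard graded commutative isolated singularities by G\'elinas \cite[Chapter 2]{Ge}.

\medskip
The purpose of this paper is to extend the theorem of \cite{IKU} to dimension two. Our standing assumption is the following.
\begin{itemize}
\item[(A)] $A$ is a ring-indecomposable basic $\NN$-graded AS-Gorenstein algebra of dimension $2$.
\end{itemize}
We need two notions. Let $\omega$ be the canonical bimodule of $A$. The \emph{genus} $g(A)$ is the dimension of the space of natural transformations $\mathrm{id}\to-\otimes_A\omega$ on $\md^{\ZZ}A$. If $k$ is algebraically closed, then by Lemma \ref{genus}
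\[g(A)\neq0\iff\text{there are $0\ne w\in\omega_0$ and $\lambda\in k^\times$ with $wa=\lambda^{m}aw$ for all $m$ and all $a\in A_m$.}\]
Next, we say that the noncommutative projective curve $\qgr A$ \emph{has enough rigid bundles} if its structure sheaf is a quotient of a finite direct sum of vector bundles $R_l$, each satisfying $\Ext^1(R_l,R_l)=0$ (Definition \ref{bundle}). We call $A$ an \emph{isolated singularity} if $\qgr A$ has finite global dimension.

Our main result is as follows.

\begin{thm}[Theorems \ref{obstruction}, \ref{positive}, \ref{isolated}, Corollary \ref{nonpositive 2}]\label{main}
Under the assumption \textup{(A)}, the following assertions hold.
\begin{enumerate}
\item If $\uCM_0^{\ZZ}A$ has a silting object, then $\gldim A_0<\infty$ and $g(A)=0$.
\item Let $\pav>0$. Then $\uCM_0^{\ZZ}A$ has a silting object if and only if $\gldim A_0<\infty$. It has a tilting object if $A_0$ is semisimple and $p_i=1$ for all $i$.
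\item Let $\pav\le0$, and assume that $\qgr A$ has enough rigid bundles. Then $\uCM_0^{\ZZ}A$ has a tilting object if and only if $\gldim A_0<\infty$.
\item Let $k$ be algebraically closed and $A$ an isolated singularity. Then the following are equivalent.
\begin{enumerate}
\item $\uCM_0^{\ZZ}A=\uCM^{\ZZ}A$ has a silting object.
\item $\uCM^{\ZZ}A$ has a tilting object.
\item $\gldim A_0<\infty$ and $g(A)=0$.
\end{enumerate}
\end{enumerate}
\end{thm}

For the whole stable category we obtain a classification with no assumption on the singularities.

\begin{cor}[Corollary \ref{whole}]
Assume \textup{(A)} and that $k$ is algebraically closed. Then $\uCM^{\ZZ}A\simeq\Db(\md\Gamma)$ for a finite dimensional algebra $\Gamma$ of finite global dimension if and only if $A$ is an isolated singularity, $\gldim A_0<\infty$ and $g(A)=0$.
\end{cor}

In dimension one, $\qgr A$ has a progenerator \cite[Theorem 1.3]{IKU}. The next theorem takes the place of that result. It allows $\qgr A$ to be singular and non-reduced.

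\begin{thm}[Theorem \ref{tilting bundle}, Proposition \ref{diagonal}]\label{main qgr}
Under the assumption \textup{(A)}, $\qgr A$ has a tilting bundle if and only if it has enough rigid bundles. In this case every rigid bundle is a direct summand of a tilting bundle. These conditions hold if $e_i\omega_0e_i=0$ for all $i$, and in particular if $\pav>0$.
\end{thm}

The proof uses universal extensions, as in \cite{Bo,Ri,HP} and in Van den Bergh's construction of tilting bundles for morphisms with one-dimensional fibers \cite{VdB}; see also \cite{BD,To} for tilting on curves and their families. We have no underlying commutative curve to work with. Instead we use the ascending chain condition to select widely spaced twists of rigid bundles which still generate the perfect derived category.

For $\pav\le0$ and $\gldim A_0<\infty$, Theorem \ref{main} gives the implications
\[\text{enough rigid bundles}\ \Longrightarrow\ \text{a tilting object}\ \Longrightarrow\ \text{a silting object}\ \Longrightarrow\ g(A)=0.\]
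One would like these conditions to be equivalent for every $A$. We prove that none of the arrows can be reversed.

\begin{thm}[Section \ref{section: examples}]\label{sharp}
Let $k$ be algebraically closed. For each of the following properties, there is an algebra $A$ having this property and satisfying \textup{(A)}, $\gldim A_0<\infty$ and $\pav\le0$.
\begin{enumerate}
\item $g(A)=0$, but $\uCM_0^{\ZZ}A$ has no silting object.
\item $\uCM_0^{\ZZ}A$ has a silting object, but no tilting object.
\item $\uCM_0^{\ZZ}A$ has a tilting object, but $\qgr A$ has no nonzero rigid bundle.
\end{enumerate}
\end{thm}

Theorem \ref{main}(2) is also sharp: its first assertion fails in every dimension $d\ge3$, and its second assertion fails for every parameter $p\ge2$ (Example \ref{double}). Two questions remain open for general non-isolated singularities. We do not obtain a necessary and sufficient condition for a tilting object, nor one for a silting object when $\pav\le0$.

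In Subsection \ref{applications} we decide the existence of silting objects for Gorenstein tiled orders of dimension two, and of tilting objects for smooth noncommutative intersections of two quadrics of any dimension.

\subsection{Conventions}
Modules are right modules, paths in a quiver are read from left to right, and $D$ is the graded $k$-dual. We write $\md^{\ZZ}A$, $\proj^{\ZZ}A$ and $\md_0^{\ZZ}A$ for the categories of finitely generated, finitely generated projective and finite length graded modules, and $\Hom_A^{\ZZ}$ for morphisms of degree zero. We put $M(n)_i=M_{n+i}$ and $M_{<n}=M/M_{\ge n}$. A complex \emph{lives in degrees $\ge n$} if its cohomology modules vanish in internal degrees $<n$, and similarly for other ranges. The notation $\TT=\XX\perp\YY$ means that $\Hom(\XX,\YY)=0$ and $\TT=\XX*\YY$.

\section{Preliminaries}

In this section $A$ is a ring-indecomposable basic $\NN$-graded AS-Gorenstein algebra of dimension $d\ge1$.

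\subsection{Artin-Schelter Gorenstein algebras}
We follow \cite[Definition 2.7]{IKU}. Thus $A$ is Noetherian, locally finite, and of injective dimension $d$ on both sides. Let $1=\sum_ie_i$ be a decomposition into primitive orthogonal idempotents of $A_0$, and $S_i$ the top of $e_iA$. Then there are a permutation $\nu$ and integers $p_i$ such that $\RHom_A(S_i,A)\simeq(DS_{\nu i})(p_i)[-d]$.

Let $\fm=A_{\ge1}$ and $\X=\qgr A=\md^{\ZZ}A/\md_0^{\ZZ}A$. We write $\pi$ for the quotient functor and put $\OO=\pi A$.

\begin{prop}[{\cite[Theorems 2.16, 4.7, Propositions 2.15, 2.17, 2.18, 4.6]{IKU}}]\label{recall}
The following assertions hold.
\begin{enumerate}
\item $\RG_{\fm}(A)\simeq(D\omega)[-d]$ for an invertible graded bimodule $\omega$, and $e_i\omega\simeq e_{\nu i}A(-p_i)$.
\item $D\RG_{\fm}(M)\simeq\RHom_A(M,\omega)[d]$ naturally in $M\in\Db(\md^{\ZZ}A)$.
\item $A$ satisfies the condition $\chi$ of \cite{AZ}.
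\item $A$ is graded Morita equivalent to a basic $\NN$-graded AS-Gorenstein algebra with the same average parameter, all of whose parameters satisfy $|p_i-\pav|<1$.
\end{enumerate}
\end{prop}

We abbreviate $M\otimes_A\omega$ to $M\omega$. By (2), each $\RG_{\fm}(M)$ lives in degrees bounded above. By (3) and \cite[Section 7]{AZ}, the category $\Db(\X)$ is Hom-finite. Moreover, for $M\in\md^{\ZZ}A$ and $n\gg0$ we have $\Hom_{\X}(\OO,\pi M(n))=M_n$ and $\Ext^{>0}_{\X}(\OO,\pi M(n))=0$.

\begin{lem}\label{A0}
The following conditions are equivalent.
\begin{enumerate}
\item $\gldim A_0<\infty$.
\item For all $M\in\md^{\ZZ}A$ and $n\in\ZZ$, the syzygy $\Omega^jM$ lives in degrees $\ge n$ for $j\gg0$.
\item $\Ext^j_{\md^{\ZZ}A}(S,S')=0$ for all simple objects $S,S'$ and $j\gg0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ live in degrees $\ge m$. The degree $m$ part of its minimal projective resolution is the minimal projective resolution of the $A_0$-module $M_m$. Hence $\Omega^{j}M$ lives in degrees $>m$ for $j>\gldim A_0$, and (1) implies (2). Clearly (2) implies (3). The same remark gives $\Ext^j_{A_0}(S_i,S_{i'})=\Ext^j_{\md^{\ZZ}A}(S_i,S_{i'})$, so (3) implies (1).
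\end{proof}

Thus the finiteness of $\gldim A_0$ is invariant under graded Morita equivalence. By Proposition \ref{recall}(4), we may therefore assume that all $p_i\ge0$ when $\pav\ge0$, and that all $p_i\le0$ when $\pav\le0$.

\subsection{Semiorthogonal decompositions}
Let $\DD=\Db(\md^{\ZZ}A)$ and $\CC=\thick\{\md_0^{\ZZ}A,\proj^{\ZZ}A\}\subset\DD$. We identify $\uCM^{\ZZ}A$ with $\DD/\Kb(\proj^{\ZZ}A)$ by \cite{Bu}, and denote its morphism spaces by $\uHom$. We have
\[\uCM_0^{\ZZ}A=\CC/\Kb(\proj^{\ZZ}A),\qquad \per\X:=\thick\{\OO(n)\mid n\in\ZZ\}=\CC/\thick(\md_0^{\ZZ}A).\]
Consider the following thick subcategories of $\CC$.
\begin{align*}
\XX&=\{M\in\CC\mid M\omega^{-1}\text{ lives in degrees}\ge0,\ \RG_{\fm}(M)\text{ lives in degrees}<0\},\\
\YY&=\{M\in\CC\mid M\text{ lives in degrees}\ge0,\ \RG_{\fm}(M)\text{ lives in degrees}<0\},\\
\sZ&=\{M\in\CC\mid M\omega^{-1}\text{ lives in degrees}\ge0,\ M\text{ lives in degrees}<0\}.
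\end{align*}
The following form of Orlov's theorem \cite{Or} is \cite[Corollary 6.6]{IKU} for $W=\omega[d]$ and $i=0$, rewritten using Proposition \ref{recall}(1)(2).

\begin{prop}\label{orlov}
Assume $\gldim A_0<\infty$. Then the quotient functors restrict to equivalences $\XX\simeq\uCM_0^{\ZZ}A$ and $\YY\simeq\per\X$. Moreover:
\begin{enumerate}
\item If all $p_i\le0$, then $\XX=\YY\perp\sZ$.
\item If all $p_i\ge0$, then $\YY=(\thick L)\perp\XX$ for $L=\bigoplus_i\bigoplus_{0\le j<p_i}e_{\nu i}A(-j)$.
\end{enumerate}
\end{prop}

\subsection{Serre duality}
The next statements are known in several cases; see \cite{NV,Ue} for connected algebras and \cite[Theorem 3.14]{IKU} for $d=1$. We give proofs in the generality we need.

\begin{prop}\label{serre}
There are functorial isomorphisms
\begin{enumerate}
\item $D\Hom_{\Db(\X)}(E,F)\simeq\Hom_{\Db(\X)}(F,E\omega[d-1])$ for $E\in\per\X$ and $F\in\Db(\X)$,
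\item $D\uHom(M,N)\simeq\uHom(N,M\omega[d-1])$ for $M,N\in\uCM_0^{\ZZ}A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $(-,-)$ for morphisms in $\mathsf{D}(\Mod^{\ZZ}A)$. For $M,N\in\DD$ we have $\Hom(\pi M,\pi N)=\varinjlim_n(M_{\ge n},N)$ and the localization sequence
\begin{equation}\label{localization}
\cdots\to(N,\RG_{\fm}M)\to(N,M)\to\Hom(\pi N,\pi M)\to(N,\RG_{\fm}M[1])\to\cdots;
\end{equation}
see \cite[Section 7]{AZ} and \cite[Section 4.1]{BV}. Since $N$ has a resolution by finitely generated projectives, $(N,M_{\ge n}[\ell])=0$ for $\ell=0,1$ and $n\gg0$. Apply \eqref{localization} to $M_{\ge n}$ and use Proposition \ref{recall}(2). For $n\gg0$ we get
\[D\Hom(\pi N,\pi M)\simeq D(N,\RG_{\fm}(M_{\ge n})[1])\simeq H^{d-1}\bigl(N\Lo_A\RHom_A(M_{\ge n},\omega)\bigr)_0.\]
The right side maps naturally to $(M_{\ge n},N\omega[d-1])$. Passing to the limit gives a morphism
\[D\Hom(\pi N,\pi M)\to\Hom(\pi M,\pi N\omega[d-1])\]
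of cohomological functors of $N$, natural in $M$. It is bijective when $N$ is a shift of a projective module, and both sides vanish when $N$ is a shift of a module of finite length. Hence it is bijective for $N\in\CC$.

(2) Put $(-)^*=\RHom_A(-,A)$. We may assume that $M$ is a CM module. Let $C$ be a complete projective resolution, with $M$ the cokernel of $C^{-1}\to C^0$. The formula $h(Y)=H^0(Y\otimes_AC^*)_0$ defines a cohomological functor on $\Db(\Mod^{\ZZ}A)$, and $h(N)=\uHom(M,N)$ by \cite{Bu}. The complexes $C^*$ and $D(D\omega\otimes_AC^*)\simeq C\otimes_A\omega$ are acyclic. Hence $h$ vanishes on all shifts and twists of $A$ and of $\RG_{\fm}A$. Also $\RG_{\fm}N\simeq N$ if $N$ has finite length. Thus $h(\RG_{\fm}N)\to h(N)$ is bijective for all $N\in\CC$.

Now $D\RG_{\fm}N\simeq(N\omega^{-1})^*[d]$, and $C^*$ is a complete resolution of $M^*[1]$. Therefore
\[Dh(N)\simeq H^0\Hom_{A^{\op}}(C^*,(N\omega^{-1})^*[d])_0\simeq\uHom(M^*[1],(N\omega^{-1})^*[d])\simeq\uHom(N,M\omega[d-1]).\qedhere\]
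\end{proof}

\section{Tilting bundles on $\qgr A$}

Throughout this section we assume (A). Since $\RG_{\fm}A$ is concentrated in cohomological degree $2$, the functor $\pi$ is fully faithful on $\proj^{\ZZ}A$. By Proposition \ref{serre}(1), for $E\in\X\cap\per\X$ and $F\in\X$ we have
\begin{equation}\label{curve}
\Ext^1_{\X}(E,F)\simeq D\Hom_{\X}(F,E\omega),\qquad\Ext^{\ell}_{\X}(E,F)=0\quad(\ell\ge2).
\end{equation}

\begin{dfn}\label{bundle}
A \emph{(vector) bundle} is an object $E\in\X\cap\per\X$ such that, for each $F\in\X$, we have $\Ext^1_{\X}(E,F(n))=0$ for $n\gg0$. It is \emph{rigid} if $\Ext^1_{\X}(E,E)=0$, and \emph{tilting} if moreover $\thick E=\per\X$. We say that $\X$ has \emph{enough rigid bundles} if there is an epimorphism $R_1\oplus\cdots\oplus R_t\to\OO$ in which each $R_l$ is a rigid bundle.
\end{dfn}

Bundles are closed under twists, extensions and direct summands, and $\OO$ is a bundle. The direct sum of the $R_l$ is not required to be rigid. The aim of this section is the following result.

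\begin{thm}\label{tilting bundle}
The following conditions are equivalent.
\begin{enumerate}
\item $\X$ has a tilting bundle.
\item $\X$ has enough rigid bundles.
\item Every rigid bundle, including the zero bundle, is a direct summand of a tilting bundle.
\end{enumerate}
\end{thm}

We prepare three lemmas. The first is the method of universal extensions \cite{Bo,Ri,HP}.

\begin{lem}\label{universal}
Let $E_0,\dots,E_r$ be objects of a Hom-finite triangulated category. Assume that $\Hom(E_j,E_i[\ell])=0$ whenever $\ell\ge2$, and whenever $\ell=1$ and $j\ge i$. Then there is an iterated extension $W$ of copies of the $E_i$ such that $E_0\in\add W$, $\thick W=\thick\{E_0,\dots,E_r\}$, and $\Hom(W,W[\ell])=0$ for all $\ell>0$.
\end{lem}

\begin{proof}
The vanishing for $\ell\ge2$ holds for every iterated extension of the $E_i$. We argue by induction on $r$, starting with $W=E_0$. Let $W'$ be the object obtained from $E_0,\dots,E_{r-1}$. A basis of $\Hom(W',E_r[1])$ gives a triangle
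\[E_r\to E\to(W')^{m}\to E_r[1].\]
Put $W=W'\oplus E$. By construction and $\Hom(W',W'[1])=0$, we have $\Hom(W',W[1])=0$. By assumption, $\Hom(E_r,W[1])=0$. The triangle then gives $\Hom(E,W[1])=0$. The other properties are clear.
\end{proof}

We will use the following consequence of \eqref{curve} twice.
\begin{equation}\label{summand}
\text{If $E''\xrightarrow{f}E'\to G\to0$ is exact in $\X$ and $G$ is a bundle, then $G\in\thick\{E',E''\}$.}
\end{equation}
Indeed, the cone $C$ of $f$ lies in a triangle $(\ker f)[1]\to C\to G\to(\ker f)[2]$ whose last map is zero.

\begin{lem}[cf.\ {\cite[Section 4.2]{BV}}]\label{generator}
There is a bundle $G$ with $\thick G=\per\X$.
\end{lem}

\begin{proof}
The module $A_{\ge1}$ has a presentation by projectives generated in degrees $1,\dots,q$ for some $q$. By \eqref{summand}, $\OO\in\thick\{\OO(-1),\dots,\OO(-q)\}$. The same holds for $A^{\op}$ after enlarging $q$. The duality $\RHom_{A^{\op}}(-,A)$ preserves complexes with cohomology of finite length, so it induces a duality $\Db(\qgr A^{\op})\to\Db(\X)$. Hence $\OO\in\thick\{\OO(1),\dots,\OO(q)\}$ as well. By induction, $G=\bigoplus_{|n|\le q}\OO(n)$ generates every $\OO(n)$.
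\end{proof}

The next lemma is the key step.

\begin{lem}\label{selection}
Let $R_1,\dots,R_t$ be as in Definition \ref{bundle}, and let $E_0,\dots,E_r,F\in\X$. Then there are bundles $E_{r+1},\dots,E_s$, each of the form $R_l(-n)$ with $n>0$, such that
\begin{enumerate}
\item $\Ext^1_{\X}(E_j,E_i)=0$ for $r<j\le s$ and $0\le i\le j$,
\item $F$ is a quotient of $E_{r+1}\oplus\cdots\oplus E_s$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that, for some $j\ge r$, we have chosen $E_{r+1},\dots,E_j$ satisfying (1) and a morphism from their direct sum to $F$ with image $F'\ne F$. Since $F/F'$ is represented by an infinite dimensional module, $\Hom_{\X}(\OO(-n),F/F')\ne0$ for infinitely many $n>0$. Choose such an $n$ so large that
\[\Ext^1_{\X}(R_l(-n),\,F'\oplus E_0\oplus\cdots\oplus E_j)=0\quad\text{for all }l.\]
Since $\OO(-n)$ is a quotient of $\bigoplus_lR_l(-n)$, some $R_l(-n)$ has a nonzero morphism to $F/F'$. This morphism lifts to $F$. Put $E_{j+1}=R_l(-n)$. Then (1) still holds, and the image in $F$ has become strictly larger. The process stops because $F$ is Noetherian.
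\end{proof}

\begin{proof}[Proof of Theorem \ref{tilting bundle}]
The implication (3)$\Rightarrow$(1) is clear.

(1)$\Rightarrow$(2) Let $W$ be a tilting bundle, and let $F'\subset\OO$ be the sum of the images of all morphisms $W(n)\to\OO$ with $n\in\ZZ$. Finitely many of these morphisms suffice. Put $F=\OO/F'$, and choose $n$ with $\Ext^1_{\X}(W(-n),F'\oplus F)=0$. Every morphism $W(-n)\to F$ lifts to $\OO$, and so is zero. By \eqref{curve}, $F$ is right orthogonal to $\thick W(-n)=\per\X$. Thus $F=0$.

(2)$\Rightarrow$(3) Let $E_0$ be a rigid bundle and $G$ as in Lemma \ref{generator}. Lemma \ref{selection} gives $E_1,\dots,E_r$ and an epimorphism $E_1\oplus\cdots\oplus E_r\to G$. Apply the lemma again, to $E_0,\dots,E_r$ and the kernel of this epimorphism, to obtain $E_{r+1},\dots,E_s$. By \eqref{summand}, the bundles $E_0,\dots,E_s$ generate $\per\X$. By \eqref{curve} they satisfy the assumptions of Lemma \ref{universal}. The resulting $W$ is an iterated extension of bundles, hence a tilting bundle, and $E_0$ is a direct summand of it by construction.
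\end{proof}

\begin{prop}\label{diagonal}
If $\pav>0$, then $e_i\omega_0e_i=0$ for all $i$. If $e_i\omega_0e_i=0$ for all $i$, then each $\pi(e_iA)$ is rigid, so $\X$ has enough rigid bundles.
\end{prop}

\begin{proof}
Let $P=e_iA$. By \eqref{curve}, $D\Ext^1_{\X}(\pi P,\pi P)\simeq\Hom_A^{\ZZ}(P,P\omega)=e_i\omega_0e_i$. This proves the second assertion.

Suppose that there is a nonzero morphism $P\to P\omega$. Tensoring with $\omega$ gives nonzero morphisms $P\omega^j\to P\omega^{j+1}$ for all $j\ge0$. The projective module $P\omega^j$ is generated in degree $c_j=\sum_{l=0}^{j-1}p_{\nu^li}$. Since $A$ is $\NN$-graded, $0=c_0\ge c_1\ge c_2\ge\cdots$. If $j$ is the order of $\nu$, then $c_j=j\pav$ by \cite[Proposition 4.4]{IKU}. Thus $\pav\le0$.
\end{proof}

\section{Tilting theory for the singularity categories}

In this section we prove Theorem \ref{main}(1)--(3).

\subsection{Non-existence of silting objects}
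In this subsection the dimension of $A$ is any $d\ge2$. A natural transformation $\eta:\mathrm{id}\to-\otimes_A\omega$ on $\md^{\ZZ}A$ is the same as one on the modules $A(n)$, since both functors are right exact. Hence it is the same as a sequence $(w_n)_{n\in\ZZ}$ in $\omega_0$ satisfying
\begin{equation}\label{sequence}
w_{n+m}\,a=a\,w_n\quad\text{for all }n,m\text{ and }a\in A_m,
\end{equation}
where $\eta_{A(n)}$ is left multiplication by $w_n$.

\begin{lem}\label{genus}
There is $q$ such that a solution of \eqref{sequence} with $q$ consecutive zero terms is zero. In particular $g(A)<\infty$. If $k$ is algebraically closed, then $g(A)\ne0$ if and only if \eqref{sequence} has a nonzero solution of the form $w_n=\lambda^{-n}w$ with $\lambda\in k^\times$.
\end{lem}

\begin{proof}
Choose $q$ such that $\fm$ is generated in degrees $\le q$ both as a left and as a right ideal. If $w_{n+1}=\cdots=w_{n+q}=0$, then $\fm w_n=0=w_{n+q+1}\fm$. Since $\omega$ is projective on both sides, it has no nonzero submodule of finite length on either side. Thus $w_n=w_{n+q+1}=0$, and we continue inductively. For the last assertion, take an eigenvector of the shift of sequences.
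\end{proof}

\begin{thm}\label{obstruction}
If $\uCM_0^{\ZZ}A$ has a silting object, then $\gldim A_0<\infty$ and $g(A)=0$.
\end{thm}

\begin{proof}
The first assertion is \cite[Proposition 5.1]{IKU}. Let $T$ be a silting object and $\eta:\mathrm{id}\to-\otimes_A\omega$ a natural transformation. It extends to $\DD$ and descends to $\uCM_0^{\ZZ}A$.

We first show that $\eta_M=0$ in $\uCM_0^{\ZZ}A$ for every $M$. By \cite[Proposition 2.17]{AI}, every object is a direct summand of an object of $\add T[a]*\add T[a+1]*\cdots*\add T[b]$ for some $a\le b$. So we may assume that $M$ lies in this subcategory. Take a triangle $M'\to M\to M''\to M'[1]$ with $M'\in\add T[a]$ and $M''\in\add T[a+1]*\cdots*\add T[b]$, where $M''=0$ if $a=b$. By induction on $b-a$ we have $\eta_{M''}=0$. By naturality, $\eta_M$ factors through $M'\omega$. But Proposition \ref{serre}(2) and $d\ge2$ give
\[\uHom(M,M'\omega)\simeq D\uHom(M',M[d-1])=0.\]

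Now suppose $\eta\ne0$. By Lemma \ref{genus}, $w_n\ne0$ for arbitrarily large $n$. Choose such an $n$ so large that $M=A(n)_{\ge0}$ belongs to $\YY$. The module homomorphism $\eta_M:M\to M\omega\subset\omega(n)$ is nonzero, because $\omega$ has no nonzero submodule of finite length. By the first step, $\eta_M$ factors in $\DD$ through some $C\in\Kb(\proj^{\ZZ}A)$. Since $A$ is $\NN$-graded, $C$ has a subcomplex $C'$ with terms in $\add\{\omega(j)\mid j>0\}$ such that $C/C'$ has terms in $\add\{\omega(j)\mid j\le0\}$. By Proposition \ref{recall}(2), $\RHom_A(M,\omega)$ lives in degrees $>0$. Hence $\Hom_{\DD}(M,C/C')=0$, and $\eta_M$ factors through $C'$. Since $M$ lives in degrees $\ge0$, we have $\Hom_{\DD}(C',M\omega)=0$. Thus $\eta_M=0$, a contradiction.
\end{proof}

\subsection{Positive Gorenstein parameter}
We pass from $\per\X$ to the singularity category by silting reduction, as was done in \cite{Th} for idempotent subalgebras of AS-regular algebras.

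\begin{thm}\label{positive}
Assume \textup{(A)}, $\pav>0$ and $\gldim A_0<\infty$.
\begin{enumerate}
\item $\uCM_0^{\ZZ}A$ has a silting object.
\item If $A_0$ is semisimple and all $p_i=1$, then $\uCM_0^{\ZZ}A$ has a tilting object.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We may assume that all $p_i\ge0$. By Proposition \ref{orlov}(2),
\[\uCM_0^{\ZZ}A\simeq\per\X/\thick(\pi L).\]
The module $L\omega^{-1}\simeq\bigoplus_i\bigoplus_{0\le j<p_i}e_iA(p_i-j)$ is generated in negative degrees, and $L$ lives in degrees $\ge0$. Hence $D\Ext^1_{\X}(\pi L,\pi L)\simeq\Hom_A^{\ZZ}(L\omega^{-1},L)=0$. By Proposition \ref{diagonal} and Theorem \ref{tilting bundle}, $\pi L$ is a direct summand of a tilting bundle $W$. In a Hom-finite triangulated category, a silting object remains silting in the Verdier quotient by the thick subcategory generated by one of its direct summands \cite[Theorem 3.7]{IY}. Thus the image of $W$ is silting.

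(2) Here $L=A$. Construct $W$ as in the proof of Theorem \ref{tilting bundle}, with $E_0=\OO$ and $R_l=\pi(e_lA)$. Then $W$ is an iterated extension of $\OO$ and of bundles $\pi(e_lA(-n))$ with $n>0$. For $n\ge0$ we have $\Ext^1_{\X}(\OO(-n),\OO)\simeq D(\omega_{-n})=0$. So the filtration can be reordered to give an exact sequence
\[0\to N\to W\to\OO^m\to0,\]
where $N$ is an iterated extension of bundles $\pi(e_lA(-n))$ with $n>0$. In particular $\Hom_{\X}(\OO,N)=0$.

Write $W=W'\oplus W''$, where $W''\in\add\OO$ and $W'$ has no nonzero direct summand in $\add\OO$. A nonzero morphism $\pi(e_iA)\to W'$ would have a nonzero composite to $\OO^m$. This composite would be a split monomorphism, as $\End_{\X}(\OO)=A_0$ is semisimple. This contradicts the choice of $W'$. Hence $\Hom(\OO,W'[\ell])=0$ for all $\ell$. So the groups $\Hom(W',W'[\ell])$ do not change in the quotient by $\thick\OO$, and $W'$ is a tilting object there.
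\end{proof}

\subsection{Non-positive Gorenstein parameter}
The next theorem holds in every dimension $d\ge1$. We follow the gluing argument of \cite[Section 7]{IKU}. There, injective objects of $\qgr A$ are used, which is special to $d=1$. We use a sufficiently high twist instead.

\begin{thm}\label{nonpositive}
Assume that $\gldim A_0<\infty$ and all $p_i\le0$. Let $M\in\md^{\ZZ}A$ be a module such that $\pi M$ is a tilting object of $\per\X$. Then for $n\gg0$,
\[V=M(n)_{\ge0}\oplus\bigoplus_i\bigoplus_{j=1}^{-p_i}e_{\nu i}A(j)_{\ge0}\]
is a tilting object of $\uCM_0^{\ZZ}A$. Its endomorphism algebra is a triangular matrix algebra. The diagonal blocks are $\End_{\X}(\pi M)$ and an algebra of finite global dimension, whose quiver is acyclic if $A_0=k$.
\end{thm}

\begin{proof}
Put $a=\max_i(-p_i)$. After replacing $M$ by $M(n)$, we may assume that $\RG_{\fm}M$ lives in degrees $<-a$. Let
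\[U=M_{\ge0},\qquad P=\bigoplus_{j=0}^{a-1}\omega(-j),\qquad K=P_{<0}.\]
Then $V\simeq U\oplus P_{\ge0}\simeq U\oplus K[-1]$ in $\uCM_0^{\ZZ}A$. By Proposition \ref{orlov}(1), it suffices to show that $U\oplus K[-1]$ is tilting in $\XX=\YY\perp\sZ$.

We have $U\in\YY$ and $\pi U=\pi M$, so $U$ is tilting in $\YY$.

Next consider $K\in\sZ$. The module $P_{\ge0}$ has a projective resolution generated in degrees $\ge0$. Hence, for each module $N$ living in degrees $<0$,
\begin{equation}\label{K projective}
\Hom_{\DD}(K,N[\ell])\simeq\Hom_{\DD}(P,N[\ell])=0\quad(\ell\ne0).
\end{equation}
The category $\sZ$ is generated by the modules $N$ that it contains. The minimal projective resolution of such an $N$ has terms in $\add\{\omega(-j)\mid j\ge0\}$, and $\omega(-j)_{<0}=0$ for $j\ge a$. Applying $(-)_{<0}$, we obtain a resolution of $N$ by objects of $\add K$. It is finite by Lemma \ref{A0}. Thus $K$ is tilting in $\sZ$. It is also a progenerator of the abelian category $\sZ\cap\md^{\ZZ}A$, and $\End_A^{\ZZ}(K)$ has finite global dimension. If $A_0=k$, then $\End_A^{\ZZ}(K)=(A_{j-j'})_{0\le j,j'<a}$ has an acyclic quiver.

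There are no morphisms from $U$ to shifts of $K$, by semiorthogonality. For the other direction, note that $K$ lives in degrees $\ge-a$. Hence it has no morphisms to shifts of $\RG_{\fm}M$. Since $\pi K=0$, the sequence \eqref{localization} gives $\Hom_{\DD}(K,M[\ell])=0$ for all $\ell$. The exact sequence $0\to U\to M\to M_{<0}\to0$ now yields
\[\Hom_{\DD}(K[-1],U[\ell])\simeq\Hom_{\DD}(K,M_{<0}[\ell]),\]
and this vanishes for $\ell\ne0$ by \eqref{K projective}.
\end{proof}

\begin{cor}\label{nonpositive 2}
Assume \textup{(A)}, $\pav\le0$ and $\gldim A_0<\infty$. If $\X$ has enough rigid bundles, for instance if $e_i\omega_0e_i=0$ for all $i$, then $\uCM_0^{\ZZ}A$ has a tilting object. Its endomorphism algebra is Iwanaga-Gorenstein.
\end{cor}

\begin{proof}
By Theorem \ref{tilting bundle}, $\X$ has a tilting bundle. We may assume that all $p_i\le0$ and apply Theorem \ref{nonpositive}. The last assertion follows from Proposition \ref{serre}(2), since a finite dimensional algebra $\Gamma$ is Iwanaga-Gorenstein if $\per\Gamma$ has a Serre functor \cite[Proposition 4.4]{BIY}.
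\end{proof}

\section{Isolated singularities and applications}

In this section $k$ is algebraically closed.

\subsection{The classification}
Assume (A). If $\X$ has finite global dimension, then each object of $\X$ is a direct summand of a sufficiently long truncation of a resolution by sums of twists of $\OO$. So $\Db(\X)=\per\X$. Conversely, this equality implies that $\X$ is hereditary, by \eqref{curve}. Thus
\begin{equation}\label{isolated iff}
A\text{ is an isolated singularity}\iff\uCM_0^{\ZZ}A=\uCM^{\ZZ}A\iff\X\text{ is hereditary}.
\end{equation}

\begin{thm}\label{isolated}
Let $A$ be an isolated singularity satisfying \textup{(A)}. The following are equivalent.
\begin{enumerate}
\item $\uCM^{\ZZ}A$ has a silting object.
\item $\gldim A_0<\infty$ and $g(A)=0$.
\item $\gldim A_0<\infty$, and $\X$ is a finite product of categories of coherent sheaves on weighted projective lines.
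\item $\uCM^{\ZZ}A$ has a tilting object whose endomorphism algebra has finite global dimension.
\end{enumerate}
If $A_0=k$, the algebra in \textup{(4)} can be chosen to have an acyclic quiver.
\end{thm}

We use the classification of Reiten and Van den Bergh \cite[Theorem B]{RV1}. A connected Noetherian Ext-finite hereditary abelian category with Serre duality and without nonzero projective objects is one of the following.
\begin{itemize}
\item[(a)] The category of finite dimensional nilpotent representations of an oriented cycle or of the linearly oriented quiver $A_\infty^\infty$.
\item[(b)] $\coh\cH$, where $C$ is a smooth connected projective curve and $\cH$ is a sheaf of hereditary $\OO_C$-orders in a matrix algebra over $k(C)$.
\item[(c)] A category derived equivalent to the finitely presented representations of $A_\infty^\infty$ or $D_\infty$ with zigzag orientation.
\end{itemize}
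In case (b) with $C=\PP^1$ one obtains the weighted projective lines \cite{RV2}.

\begin{proof}[Proof of Theorem \ref{isolated}]
The implication (4)$\Rightarrow$(1) is clear, and (1)$\Rightarrow$(2) is Theorem \ref{obstruction}.

(2)$\Rightarrow$(3) The category $\X$ is hereditary and has Serre duality by Proposition \ref{serre}(1). It has no nonzero projective object, since $\Ext^1_{\X}(E,E\omega)\ne0$ for $E\ne0$. By Lemma \ref{generator}, $\X$ has finitely many connected components, and the derived category of each is generated by one object. This excludes (c) and the infinite quiver in (a), where every object is supported on finitely many vertices.

Each component contains some indecomposable object $\pi(e_iA(n))$, and some power of the degree shift preserves all components. So the component contains infinitely many twists of this object. They are pairwise non-isomorphic, since $\pi$ is fully faithful on projectives. This excludes the oriented cycle, which has only finitely many indecomposable nilpotent representations of each length.

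Thus each component is of the form $\coh\cH$. Its Serre functor is $-\otimes_{\cH}\omega_{\cH}[1]$ with $\omega_{\cH}=\sHom_C(\cH,\omega_C)$. By the uniqueness of Serre functors, $-\otimes_{\cH}\omega_{\cH}$ is isomorphic to the restriction of $-\otimes_A\omega$. Suppose that $0\ne\theta\in H^0(C,\omega_C)$. The matrix trace maps $\cH$ to $\OO_C$, so $a\mapsto\operatorname{tr}(a\,\cdot)\,\theta$ is a nonzero bimodule map $\cH\to\omega_{\cH}$. Extending by zero on the other components, we get a nonzero natural transformation $\mathrm{id}\to-\otimes_A\omega$ on $\X$. It is nonzero on some $\OO(n)$, because these objects generate $\X$. As $\pi$ is fully faithful on projectives, we obtain a nonzero solution of \eqref{sequence}. This contradicts $g(A)=0$. Hence $C=\PP^1$.

(3)$\Rightarrow$(4) Recall that the endomorphism algebra of an object $W$ with $\Ext^1(W,W)=0$ has an acyclic quiver, and so finite global dimension. This is \cite[Lemma 4.1, Corollary 4.2]{HR}, whose proofs apply to any Hom-finite hereditary abelian category.

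If $\pav\le0$, we may assume that all $p_i\le0$. A weighted projective line has a tilting sheaf \cite{GL}, so Theorem \ref{nonpositive} gives (4).

If $\pav>0$, then $\uCM^{\ZZ}A$ is equivalent to a thick subcategory $\TT$ of $\Db(\X)$ by Proposition \ref{orlov}(2). It has a silting object by Theorem \ref{positive}. Since $\X$ is hereditary, after a shift this object is $\bigoplus_{j=0}^rE_j[j]$ with $E_j\in\X$. The silting condition gives $\Ext^1_{\X}(E_j,E_i)=0$ for $j\ge i$. Lemma \ref{universal} yields $W\in\X$ with $\Ext^1_{\X}(W,W)=0$ and $\thick W=\TT$. This is the required tilting object.

In both cases the quiver of the endomorphism algebra is acyclic when $A_0=k$.
\end{proof}

\begin{cor}\label{whole}
Assume \textup{(A)}. Then $\uCM^{\ZZ}A\simeq\Db(\md\Gamma)$ for a finite dimensional algebra $\Gamma$ of finite global dimension if and only if $A$ is an isolated singularity, $\gldim A_0<\infty$ and $g(A)=0$.
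\end{cor}

\begin{proof}
By Theorem \ref{isolated} and \eqref{isolated iff}, it suffices to show that such an equivalence forces every $M\in\md^{\ZZ}A$ to lie in $\uCM_0^{\ZZ}A$. Choose $J$ such that $M$ corresponds to a bounded complex of injective $\Gamma$-modules in cohomological degrees $\le J$.

Let $T$ be a CM module corresponding to $\Gamma$. Let $C$ be its complete resolution formed from the minimal projective resolutions of $T$ and $T^*$. All terms of the latter resolution live in degrees bounded below by the lowest degree of $T^*$. Hence there is an $n$ such that all $C^{-j}$ with $j\le J$ are generated in degrees $<n$. Then
\[\uHom(T,M_{\ge n}[j])=H^j\Hom_A^{\ZZ}(C,M_{\ge n})=0\quad(j\le J).\]
So $M_{\ge n}$ corresponds to a complex with cohomology in degrees $>J$, and $\uHom(M_{\ge n},M)=0$. Therefore $M$ is a direct summand of the finite length module $M_{<n}$ in $\uCM^{\ZZ}A$.
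\end{proof}

\subsection{Tiled orders and intersections of two quadrics}\label{applications}
For tiled orders, our necessary condition and our sufficient condition agree even if the singularity is not isolated.

\begin{cor}
Let $R$ be a connected $\NN$-graded commutative Cohen-Macaulay domain of dimension two, with graded quotient field $K$. Let $A=(I_{ij})\subset\mathrm{M}_n(K)$ be a basic $\NN$-graded Gorenstein $R$-order, where the $I_{ij}$ are nonzero graded fractional ideals and $I_{ii}=R$. Then $\uCM_0^{\ZZ}A$ has a silting object if and only if $(\omega_R)_0=0$. If $\pav\le0$, this is also equivalent to the existence of a tilting object.
\end{cor}

\begin{proof}
By \cite[Proposition 2.9]{IKU}, $A$ satisfies (A), and $\omega=\Hom_R(A,\omega_R)$. An oriented cycle in the quiver of $A_0$ would have a nonzero product in $e_i(\rad A_0)e_i=0$. So $\gldim A_0<\infty$. We have $e_i\omega e_i=\omega_R$. Hence, if $(\omega_R)_0=0$, then Theorem \ref{positive} or Corollary \ref{nonpositive 2} applies. If $0\ne\theta\in(\omega_R)_0$, then $\operatorname{tr}(\cdot)\,\theta$ is a nonzero element of $\omega_0$ commuting with $A$. Thus $g(A)\ne0$, and Theorem \ref{obstruction} applies.
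\end{proof}

The next result is the codimension two counterpart of \cite[Theorem 1.7]{IKU}. For commutative intersections of two quadrics, see \cite{Ku} and \cite[Chapter 2]{Ge}.

\begin{cor}
Let $k$ have characteristic zero, and let $S$ be a connected Koszul AS-regular algebra of dimension $n\ge3$. Let $B=S/(f_1,f_2)$, where $f_1,f_2\in S_2$, the element $f_1$ is regular and normal in $S$, and $f_2$ is regular and normal in $S/(f_1)$. Assume that $\qgr B$ has finite global dimension, and put $A=(B^!)^{\op}$. Then the following are equivalent: $\Db(\qgr B)$ has a silting object; it has a full strong exceptional collection; $g(A)=0$.
\end{cor}

\begin{proof}
By \cite[Theorem 1.2, Corollary 1.4]{ST}, $B$ is Koszul, and $S^!$ is obtained from $B^!$ by twice factoring out a regular normal element of degree $2$. As in \cite[Proposition 9.5]{IKU}, the Rees lemma shows that $B$ is AS-Gorenstein and that $A$ is AS-Gorenstein of dimension $2$. By \cite[Proposition 9.2]{IKU}, Koszul duality gives a duality $\Db(\qgr B)\to\uCM^{\ZZ}A$. It sends the objects $B(i)$ to shifts of twists of $k$. Since the $B(i)$ generate $\Db(\qgr B)$, the algebra $A$ is an isolated singularity by \eqref{isolated iff}. Now apply Theorem \ref{isolated}.
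\end{proof}

\section{Counterexamples}\label{section: examples}

In this section $k$ is algebraically closed, and we prove Theorem \ref{sharp}. All our examples have the form $E\otimes_kR$, where $E$ is a finite dimensional graded selfinjective algebra and $R$ is a graded polynomial ring. Such an algebra is a Gorenstein $R$-order. So it is AS-Gorenstein by \cite[Proposition 2.9]{IKU}, with $\omega=DE\otimes_k\omega_R$.

We begin with a standard consequence of rigidity. For a graded automorphism $\sigma$ of $A$, let $M_\sigma$ be the twist of a module $M$ by $\sigma$.

\begin{lem}\label{rigidity}
Let a connected algebraic group $G$ act rationally on $A$ by graded automorphisms. If $M\in\md^{\ZZ}A$ satisfies $\Ext^1_{\md^{\ZZ}A}(M,M)=0$, then $M_\sigma\simeq M$ for all $\sigma\in G$.
\end{lem}

\begin{proof}
Choose $n$ such that the first three terms of a projective resolution of $M$ are generated in degrees $<n$. For $N=M_{<n}$ we have $\Ext^1(N,N)\simeq\Ext^1(M,N)\simeq\Ext^1(M,M)=0$ in $\md^{\ZZ}A$. By Voigt's lemma \cite{Ga}, each $N_\sigma$ has an open orbit in the variety of graded module structures on the graded vector space $N$. Distinct orbits are disjoint and $G$ is connected, so $N_\sigma\simeq N$. Since $M$ and $M_\sigma$ are presented in degrees $<n$, they are isomorphic.
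\end{proof}

\begin{ex}\label{double}
Let $R=k[x_1,\dots,x_d]$ and $A=R[z]/(z^2)$, with $\deg z=c$ and $\sum_i\deg x_i=(m+1)c$. The Gorenstein parameter is $mc$. Let $\sigma$ be the automorphism $z\mapsto-z$. It belongs to the group $k^\times$ which rescales $z$. A CM module $M$ is free over $R$, and there is an exact sequence
\[0\to M_\sigma(-c)\to M\otimes_RA\to M\to0.\]
If $T$ is a silting object, Lemma \ref{rigidity} therefore gives $T(-c)\simeq T[-1]$. By Proposition \ref{serre}(2),
\[\uHom(T,T[d-1-m])\simeq D\uHom(T,T)\ne0.\]
For $d=2$, $c=1$ and $m\ge2$, there is thus no tilting object. For $d\ge3$, $\deg x_i=2$ and $c=d$, we have $m=1$. In this case there is no silting object, although the parameter is positive.
\end{ex}

\subsection{Two algebras with Gorenstein parameter zero}
For $n\ge2$, let $\Lambda$ be the algebra with vertices $1,\dots,n$, arrows $x,y:i\to i+1$ for $1\le i<n$, and relations $xy=yx=0$. Let $\iota$ be the involution exchanging $x$ and $y$. Let $J$ be the bimodule $D\Lambda$ with right action twisted by $\iota$, and $E=\Lambda\oplus J$ the trivial extension. We put
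\[A=E[s,t],\qquad\deg\Lambda=0,\quad\deg J=2,\quad\deg s=\deg t=1.\]
Such twisted trivial extensions, together with the spherical twist used below, appear in the work of August and Dugas \cite{AD} on silting complexes over weakly symmetric algebras.

An automorphism $\sigma$ of $\Lambda$ commuting with $\iota$ acts on $E$ by $(a,f)\mapsto(\sigma a,f\sigma^{-1})$, and hence on $A$. The linear form $(a,f)\mapsto f(1)$ makes $E$ a Frobenius algebra with Nakayama automorphism $\iota$. Therefore $\omega\simeq A_\iota$ and all $p_i=0$. Moreover $A$ satisfies (A), and $A_0=\Lambda$ has finite global dimension. By Proposition \ref{orlov}, $\uCM_0^{\ZZ}A\simeq\per\X\ne0$.

\begin{prop}\label{parameter zero}
We have $g(A)=0$, and the following assertions hold.
\begin{enumerate}
\item If $n=2$, then $\uCM_0^{\ZZ}A$ has no silting object.
\item If $n=4$, then $\uCM_0^{\ZZ}A$ has a silting object, but no tilting object.
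\end{enumerate}
\end{prop}

\begin{proof}
Each term of a solution of \eqref{sequence} is an element $w\in\Lambda$ with $w\iota(a)=aw$ for all $a\in\Lambda$. Taking $a=e_i$ gives $w=\sum_ic_ie_i$. Taking for $a$ the arrow $x:i\to i+1$ gives $c_iy=c_{i+1}x$. Thus $w=0$, and $g(A)=0$.

(1) The automorphisms $x\mapsto\alpha x+\beta y$, $y\mapsto\beta x+\alpha y$ with $\alpha^2\ne\beta^2$ form a connected commutative group containing $\iota$. By Lemma \ref{rigidity}, a silting object $T$ would satisfy $T\omega\simeq T$. Then $\uHom(T,T[1])\simeq D\uHom(T,T)\ne0$, a contradiction.

(2) We have $\X\simeq\coh\cA$ for the sheaf of algebras $\cA=\cB\oplus\mathcal{J}$ on $\PP^1$, where
\[\cB=\Lambda\otimes\OO_{\PP^1},\qquad\mathcal{J}=J\otimes\OO_{\PP^1}(-2).\]
Write $\chi$ for the Euler form. For $F\in\per\X$, let $\overline{F}=F\Lo_{\cA}\cB\in\Db(\coh\cB)$. There is a triangle $\overline{F}\Lo_{\cB}\mathcal{J}\to F\to\overline{F}\to$. The Serre functor of $\Db(\coh\cB)$ is given by $D\Lambda\otimes\OO_{\PP^1}(-2)[1]$. By adjunction we obtain
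\[\chi(F,F)=\chi(\overline{F},\overline{F})+\chi(\overline{F},\overline{F}\Lo_{\cB}\mathcal{J})=\chi(\overline{F},\overline{F})-\chi(\overline{F}_\iota,\overline{F}).\]
Every coherent $\cB$-module is filtered by modules on which the arrows act as zero. So $\iota$ acts trivially on $K_0(\coh\cB)$, and $\chi(F,F)=0$. Hence $\per\X$ has no tilting object.

We now construct a silting object. Let $P_i=e_i\Lambda$ and $Z=P_1/y\Lambda$. The module $Z$ has basis $e_1,x,x^2,x^3$ and projective resolution
\[0\to P_4\xrightarrow{y}P_3\xrightarrow{x}P_2\xrightarrow{y}P_1\to Z\to0.\]
From this resolution we read off
\[\RHom_\Lambda(Z,Z)\simeq k\oplus k[-3],\qquad\RHom_\Lambda(Z_\iota,Z)=0,\qquad Z\Lo_\Lambda D\Lambda\simeq Z[3].\]
Thus $Z$ is a $3$-spherical object. Define $U_i$ by a triangle $U_i\to P_i\to Z\to U_i[1]$, where the middle map spans $\Hom_\Lambda(P_i,Z)=k$. Then $U=\bigoplus_iU_i$ is the image of $\Lambda$ under the inverse spherical twist, which is an autoequivalence \cite{SeT}. So $U$ is a tilting complex.

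We have $\RHom_\Lambda(Z_\iota,U_i)\simeq\RHom_\Lambda(Z_\iota,P_i)\simeq k[-3]$. The triangle $(U_j)_\iota\to P_j\to Z_\iota\to$ therefore gives $\Hom((U_j)_\iota,U_i[\ell])\simeq H^\ell(U_i)e_j$ for $\ell\le0$. Now $H^\ell(U_i)=0$ for $\ell<0$, and $H^0(U_i)=\ker(P_i\to Z)$ is supported on the vertices $j>i$. Hence
\begin{equation}\label{twisted hom}
\Hom((U_j)_\iota,U_i[\ell])=0\quad\text{if $\ell<0$, or if $\ell=0$ and $i\ge j$.}
\end{equation}

Put $G_i=U_i\Lo_\Lambda(\cA\oplus\cA(1))$. These objects generate $\per\X$, because $U$ generates $\per\Lambda$ and $\OO_{\PP^1}\oplus\OO_{\PP^1}(1)$ generates $\Db(\coh\PP^1)$. The complex $\RHom_{\X}(G_i,G_j)$ is a direct sum of complexes of the forms
\[\RHom_\Lambda(U_i,U_j)\otimes\RG(\OO_{\PP^1}(m))\quad\text{and}\quad D\RHom_\Lambda((U_j)_\iota,U_i)\otimes\RG(\OO_{\PP^1}(m-2))\]
with $|m|\le1$. The first kind has cohomology only in degree $0$. By \eqref{twisted hom}, the second kind has cohomology in degrees $\le1$, and in degrees $\le0$ if $i\ge j$. Lemma \ref{universal}, applied to $G_1,\dots,G_4$, gives a silting object of $\per\X$.
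\end{proof}

\subsection{A tilting object without rigid bundles}
Let $E$ be the algebra with arrows $\alpha,\gamma:1\to2$ and $\beta,\delta:2\to1$ and relations
\[\alpha\delta=\delta\gamma=\gamma\beta=\beta\alpha=0,\qquad\alpha\beta\gamma\delta=\gamma\delta\alpha\beta,\qquad\beta\gamma\delta\alpha=\delta\alpha\beta\gamma.\]
It is a Brauer graph algebra of dimension $16$, and in particular symmetric. We put
\[A=E[s,t],\qquad\deg\alpha=\deg\beta=\deg\gamma=8,\quad\deg\delta=9,\quad\deg s=\deg t=4.\]
Then $DE\simeq E(33)$ and $\omega\simeq A(25)$. So $A$ satisfies (A), $A_0=k\times k$ and $\pav=-25$.

\begin{prop}\label{brauer}
The category $\uCM_0^{\ZZ}A$ has a tilting object, but $\X$ has no nonzero rigid bundle.
\end{prop}

\begin{proof}
(i) We construct a derived equivalent algebra to which Corollary \ref{nonpositive 2} applies. Let $H\subset E$ be the Kronecker algebra spanned by $e_1,e_2,\beta,\delta$. As a graded $H$-bimodule,
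\[E\simeq H\oplus H\alpha H\oplus H\gamma H\oplus DH(-33).\]
Here the last summand is spanned by $\alpha\beta\gamma$, $\gamma\delta\alpha$ and the socle of $E$, and
\[H\alpha H\simeq(He_1/H\beta)\otimes_k(e_2H/\delta H)(-8),\qquad H\gamma H\simeq(He_1/H\delta)\otimes_k(e_2H/\beta H)(-8).\]
Let $F_n$ be the span of the monomials of length $n$ in two commuting variables $\beta,\delta$ of degrees $8,9$, with $F_{-1}=0$. Let $U_n$ be the preprojective $H$-module with $U_ne_2=F_{n-1}$ and $U_ne_1=F_n$, on which the arrows act by multiplication. It corresponds to $\OO_{\PP^1}(n)$ under $\Db(\md H)\simeq\Db(\coh\PP^1)$. In particular $U_2\oplus U_3$ is a tilting module, and $\RHom_H(U_m,U_n)=F_{n-m}$ for $m,n\in\{2,3\}$.

We have $U_n\Lo_H(He_1/H\beta)=F_n/\beta F_{n-1}$, which is one-dimensional of degree $9n$. Also $\RHom_H(U_m,e_2H/\delta H)$ is one-dimensional of degree $8(1-m)$; it is spanned by the map which sets $\delta=0$ and multiplies by $\beta^{1-m}$. The same statements hold with $\beta,\delta$ and $8,9$ exchanged. So, for $m,n\in\{2,3\}$, the complex
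\[\RHom_E(U_m\Lo_HE,\,U_n\Lo_HE)\simeq\RHom_H(U_m,\,U_n\Lo_HE)\]
has cohomology only in degree $0$. This cohomology is the direct sum of $F_{n-m}$, of $(DF_{m-n})(-33)$, and of two lines of degrees $16+9n-8m$ and $17+8n-9m$. Thus it has a basis with the following degrees.
\[\begin{array}{c|cccc}
(m,n)&(2,2)&(3,3)&(2,3)&(3,2)\\\hline
\text{degrees}&0,15,18,33&0,14,19,33&8,9,23,27&6,10,24,25
\end{array}\]
Hence $U=(U_2\oplus U_3)\Lo_HE$ is a graded tilting complex. Its endomorphism algebra $E'$ is ring-indecomposable and $\NN$-graded, with $E'_0=k\times k$. Since $DE\simeq E(33)$ as bimodules, we also have $DE'\simeq E'(33)$.

The algebra $A'=E'[s,t]$ satisfies (A) and has canonical module $A'(25)$. None of the degrees in the columns $(2,2)$ and $(3,3)$ belongs to $25-4\NN$. So $e'A'_{25}e'=0$ for both primitive idempotents $e'$ of $A'_0$. By Corollary \ref{nonpositive 2}, $\uCM_0^{\ZZ}A'$ has a tilting object.

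The complex $U\otimes_EA$ gives an equivalence $\mathsf{D}(\Mod^{\ZZ}A)\simeq\mathsf{D}(\Mod^{\ZZ}A')$ \cite{Ke}. It preserves perfect complexes and complexes with finite dimensional total cohomology. Therefore $\uCM_0^{\ZZ}A\simeq\uCM_0^{\ZZ}A'$, which proves the first assertion.

(ii) Splitting graded modules according to the degree modulo $4$, we identify $\X$ with $\coh\cA$ for the sheaf of algebras
\[\cA=\Bigl(\bigoplus_{j}E_{4j+r-r'}\otimes\OO_{\PP^1}(-j)\Bigr)_{0\le r',r\le3}\]
on $\PP^1$. The shift $(4)$ becomes the twist by $\OO_{\PP^1}(1)$. The quotient of $\cA$ by the nilpotent ideal generated by $\delta$ is a product of four copies of
\[\cB=\bigoplus_w\OO_{\PP^1}(-2|w|)\,w,\qquad w\in\{e_1,e_2,\alpha,\beta,\gamma,\alpha\beta,\beta\gamma,\alpha\beta\gamma\},\]
where $|w|$ is the length of the path $w$.

Suppose that $V$ is a nonzero rigid bundle. Definition \ref{bundle} forces $\mathcal{E}xt^1_{\cA}(V,F)=0$ for all $F$. So $V$ is locally projective, and $H^1(\sHom_{\cA}(V,V))=0$. The reduction of $V$ to one of the four factors is a nonzero locally projective $\cB$-module $Q$. For each ideal $I\subset\cB$, the sheaf $\sHom_{\cB}(Q,Q/QI)$ is a quotient of $\sHom_{\cA}(V,V)$. Hence its $H^1$ vanishes, and its Euler characteristic $\chi_I$ is non-negative.

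Let $V_1\oplus V_2$ be the reduction of $Q$ modulo all arrows, decomposed according to the vertices. Each $V_i$ is a vector bundle on $\PP^1$, of rank $v_i$ say, and $(v_1,v_2)\ne(0,0)$. If $I$ is generated by paths, then $\sHom_{\cB}(Q,Q/QI)$ has a filtration with one factor $V_i\otimes V_j^\vee(-2|w|)$ for each path $w=e_iwe_j$ not in $I$. This factor has Euler characteristic
\[(1-2|w|)v_iv_j+v_j\deg V_i-v_i\deg V_j.\]
For $I=(\alpha,\gamma)$ the paths are $e_1,e_2,\beta$. For $I'=(\alpha\beta\gamma)$ they are $e_1,e_2,\alpha,\beta,\gamma,\alpha\beta,\beta\gamma$. The two lists together contain two paths from $1$ to $2$ and two from $2$ to $1$. So the degree terms cancel in the sum, and
\[\chi_I+\chi_{I'}=2(v_1^2+v_2^2)-4v_1v_2-3(v_1^2+v_2^2)<0.\]
This is a contradiction.
\end{proof}

Propositions \ref{parameter zero} and \ref{brauer} complete the proof of Theorem \ref{sharp}.

\begin{thebibliography}{KST}
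\bibitem[AI]{AI} T. Aihara, O. Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. 85 (2012).
\bibitem[AZ]{AZ} M. Artin, J. J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. 109 (1994).
\bibitem[AD]{AD} J. August, A. Dugas, \emph{Silting and tilting for weakly symmetric algebras}, Algebr. Represent. Theory 26 (2023).
\bibitem[BV]{BV} A. Bondal, M. Van den Bergh, \emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. 3 (2003).
\bibitem[Bo]{Bo} K. Bongartz, \emph{Tilted algebras}, Lecture Notes in Math. 903, Springer, 1981.
\bibitem[Bu]{Bu} R.-O. Buchweitz, \emph{Maximal Cohen-Macaulay modules and Tate cohomology}, Math. Surveys Monogr. 262, Amer. Math. Soc., 2021.
\bibitem[BIY]{BIY} R.-O. Buchweitz, O. Iyama, K. Yamaura, \emph{Tilting theory for Gorenstein rings in dimension one}, Forum Math. Sigma 8 (2020).
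\bibitem[BD]{BD} I. Burban, Y. Drozd, \emph{Tilting on non-commutative rational projective curves}, Math. Ann. 351 (2011).
\bibitem[Ga]{Ga} P. Gabriel, \emph{Finite representation type is open}, Lecture Notes in Math. 488, Springer, 1975.
\bibitem[GL]{GL} W. Geigle, H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987.
\bibitem[Ge]{Ge} V. G\'elinas, \emph{Contributions to the stable derived categories of Gorenstein rings}, Ph.D. thesis, 2018, arXiv:2610.32074.
\bibitem[HR]{HR} D. Happel, C. M. Ringel, \emph{Tilted algebras}, Trans. Amer. Math. Soc. 274 (1982).
\bibitem[HP]{HP} L. Hille, M. Perling, \emph{Tilting bundles on rational surfaces and quasi-hereditary algebras}, Ann. Inst. Fourier 64 (2014).
\bibitem[IKU]{IKU} O. Iyama, Y. Kimura, K. Ueyama, \emph{Cohen-Macaulay representations of Artin-Schelter Gorenstein algebras of dimension one}, arXiv:2404.05925.
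\bibitem[IY]{IY} O. Iyama, D. Yang, \emph{Silting reduction and Calabi-Yau reduction of triangulated categories}, Trans. Amer. Math. Soc. 370 (2018).
\bibitem[KST]{KST} H. Kajiura, K. Saito, A. Takahashi, \emph{Matrix factorizations and representations of quivers II: type ADE case}, Adv. Math. 211 (2007).
\bibitem[Ke]{Ke} B. Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994).
\bibitem[Ku]{Ku} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008).
\bibitem[LP]{LP} H. Lenzing, J. A. de la Pe\~na, \emph{Extended canonical algebras and Fuchsian singularities}, Math. Z. 268 (2011).
\bibitem[MU]{MU} I. Mori, K. Ueyama, \emph{Stable categories of graded maximal Cohen-Macaulay modules over noncommutative quotient singularities}, Adv. Math. 297 (2016).
\bibitem[NV]{NV} K. de Naeghel, M. Van den Bergh, \emph{Ideal classes of three-dimensional Sklyanin algebras}, J. Algebra 276 (2004).
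\bibitem[Or]{Or} D. Orlov, \emph{Derived categories of coherent sheaves and triangulated categories of singularities}, Progr. Math. 270, Birkh\"auser, 2009.
\bibitem[RV1]{RV1} I. Reiten, M. Van den Bergh, \emph{Noetherian hereditary abelian categories satisfying Serre duality}, J. Amer. Math. Soc. 15 (2002).
\bibitem[RV2]{RV2} I. Reiten, M. Van den Bergh, \emph{Grothendieck groups and tilting objects}, Algebr. Represent. Theory 4 (2001).
\bibitem[Ri]{Ri} C. M. Ringel, \emph{The category of modules with good filtrations over a quasi-hereditary algebra has almost split sequences}, Math. Z. 208 (1991).
\bibitem[SeT]{SeT} P. Seidel, R. Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. 108 (2001).
\bibitem[ST]{ST} B. Shelton, C. Tingey, \emph{On Koszul algebras and a new construction of Artin-Schelter regular algebras}, J. Algebra 241 (2001).
\bibitem[Th]{Th} L.-P. Thibault, \emph{Tilting objects in singularity categories and levelled mutations}, arXiv:2004.02655.
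\bibitem[To]{To} R. Tomonaga, \emph{Tilting bundles and modifying modules in relative dimension one}, arXiv:2611.07987.
\bibitem[Ue]{Ue} K. Ueyama, \emph{Graded maximal Cohen-Macaulay modules over noncommutative graded Gorenstein isolated singularities}, J. Algebra 383 (2013).
\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Three-dimensional flops and noncommutative rings}, Duke Math. J. 122 (2004).
\bibitem[Ya]{Ya} K. Yamaura, \emph{Realizing stable categories as derived categories}, Adv. Math. 248 (2013).
\end{thebibliography}

\end{document}
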